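\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\im}{Im}
\newcommand{\f}{\varphi}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{A parity argument for the Waring Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Nineteenth century invariant theory looked for canonical forms: ways of writing a general complex form $f$, of degree $d$ in $n+1$ variables, as
$$f=l_1^d+\ldots+l_s^d$$
with the $l_i$ linear and the summands determined by $f$. For $d>1$ three instances were found:
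\begin{itemize}
\item binary forms of odd degree, \cite{Sy};
\item quaternary cubics, with five summands, \cite{Sy};
\item ternary quintics, with seven summands, \cite{Hi}.
\end{itemize}
Mella showed in \cite{Me} that the list is complete in the range $d>n$. The purpose of this paper is to give a short and elementary proof of his theorem.

\begin{theoremn}\label{th:1}
Let $d>n>1$. The general form of degree $d$ in $n+1$ variables has a unique decomposition as a sum of $d$th powers of linear forms if and only if $(n,d)=(2,5)$.
\end{theoremn}

The proof in \cite{Me} deduces from uniqueness that a tangential projection of the Veronese variety is birational, and rules this out by the Noether--Fano inequality. For this one must know the singularities of a general hypersurface with assigned double points. They are found by degeneration and induction on the degree, building on the Alexander--Hirschowitz theorem, \cite{AH}, and on the theory of weak defectivity, \cite{CC}. Galuppi and Mella later proved that the list is complete for all $n$ and $d$, \cite{GM}. They use further degenerations, and rely on \cite{Me} for $d>n$.

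None of these tools is needed here. We restrict the map $(l_1,\ldots,l_s)\mapsto\sum l_i^d$ to \emph{real} linear forms and count preimages modulo $2$. If uniqueness holds, the count shows that the real map is open at every point that is isolated in its fiber. For even $d$ this is absurd at once: the origin is such a point, and a sum of even powers is never negative. For odd $d$ the same contradiction comes from a polynomial with $s$ suitable isolated real zeros, and we write such polynomials down explicitly.

The ingredients for odd degree have a history in other subjects. Confining a positive decomposition to the zeros of a nonnegative polynomial is a standard device in the moment problem, see \cite[Theorem 18]{dDS}. It was applied to grids by Riener and Schweighofer, \cite{RS}, and by di Dio and Kummer, \cite{dDK}, who also count the independent points of a grid. The curves of Lemma \ref{le:curve} are rational Harnack curves, whose isolated real points are well known, \cite{Mik}, \cite{KO}. Brugall\'e and Labs used such curves to construct surfaces with many solitary points, \cite{BL}. Real and complex uniqueness are compared, with a different aim, in \cite{ABC}. What we have not seen elsewhere is the parity argument and its use against complex uniqueness.

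Section \ref{sec:not} fixes notation and recalls two facts from topology. Section \ref{sec:open} contains the parity argument, settles even degree and gives a criterion for odd degree. Section \ref{sec:pin} constructs the sets of points required by the criterion. In Section \ref{sec:proof} we assemble the proof, and observe that it extends to every $n\geq 2$ and $d\geq 4$.

\section{Notations and preliminaries}\label{sec:not}

Throughout, $n\geq 2$. Let $S_d$ be the space of complex forms of degree $d$ in $x_0,\ldots,x_n$, let $R_d\subset S_d$ be the real forms, and put $N=\binom{n+d}{n}$. Consider
$$\Phi:S_1^s\to S_d,\qquad (l_1,\ldots,l_s)\mapsto l_1^d+\ldots+l_s^d .$$
Two $s$-tuples are \emph{equivalent} if their $d$th powers agree up to order.

\begin{definition}
We say that \emph{uniqueness holds} for $(n,d)$ if there are an integer $s$ and a nonempty Zariski open set $U\subset S_d$ such that $\Phi^{-1}(f)$ is a single equivalence class for every $f\in U$.
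\end{definition}

In this case $\Phi$ is dominant with finite general fiber. Hence its Jacobian determinant is not identically zero, and
\begin{equation}\label{eq:s}
s=\frac{N}{n+1}.
\end{equation}

We use two standard facts. First, a real algebraic set of codimension at least $2$ does not disconnect an open ball, because it is closed and a finite union of submanifolds of codimension at least $2$. The second is the invariance of the degree modulo $2$.

\begin{lemma}\label{le:deg}
Let $g:M\to M'$ be a proper smooth map between manifolds without boundary of the same dimension, with $M'$ connected. Then the number of preimages has the same parity at all regular values. In particular, if some regular value has exactly one preimage, then $g$ is surjective.
\end{lemma}

Indeed, join two regular values by an arc transverse to $g$. Its preimage is a compact $1$-manifold whose boundary is the union of the two fibers; compare \cite[\S 4]{Mil}. A point outside the image is a regular value with no preimage.

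\section{From uniqueness to openness}\label{sec:open}

Let $\f:R_1^s\to R_d$ be the restriction of $\Phi$ to real tuples. Real vector spaces carry the Euclidean topology.

\begin{theorem}\label{th:open}
Assume that uniqueness holds for $(n,d)$, and let $\ell\in R_1^s$ be an isolated point of its fiber under $\f$. Then $\f$ maps every neighborhood of $\ell$ onto a neighborhood of $\f(\ell)$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the finite group acting on $R_1^s$ by permuting the entries and, if $d$ is even, changing their signs. The map $\f$ is $\Gamma$-invariant, and two real tuples are equivalent exactly when they lie in the same orbit.

Let $\Sigma\subset R_d$ be the set of real points of the Zariski closure of the sums of $s-1$ powers. By (\ref{eq:s}),
$$\dim\Sigma\leq (s-1)(n+1)\leq N-2.$$
A tuple fixed by a nontrivial element of $\Gamma$ has a zero entry or two entries with the same $d$th power, so it is mapped into $\Sigma$.

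Choose a small open ball $B_0$ centered at $\ell$, whose closure lies in the given neighborhood and contains no other point of the fiber. Then choose an open ball $W$ centered at $\f(\ell)$ and disjoint from the compact set $\f(\partial B_0)$. Put
$$B=\Gamma\cdot B_0,\qquad M=B\cap\f^{-1}(W\setminus\Sigma).$$
Since $B$ is bounded and $\f(\partial B)\subset\f(\partial B_0)$ misses $W$, the map $M\to W\setminus\Sigma$ is proper. The group $\Gamma$ acts freely on $M$. We obtain a proper smooth map of $N$-dimensional manifolds
$$g:M/\Gamma\to W\setminus\Sigma$$
with connected target.

The set $B\cap\f^{-1}(W)$ is open and nonempty in $R_1^s$, hence Zariski dense in $S_1^s$. It therefore contains a point $\ell'$ at which the Jacobian is nonzero and $\f(\ell')\in U\setminus\Sigma$. By uniqueness, the real fiber through $\ell'$ is the orbit $\Gamma\ell'$. Thus $\f(\ell')$ is a regular value of $g$ with exactly one preimage, and $g$ is surjective by Lemma \ref{le:deg}. So the compact set $\f(\overline{B_0})$ contains $W\setminus\Sigma$, and hence all of $W$.
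\end{proof}

\begin{corollary}\label{co:even}
If $d$ is even, uniqueness does not hold.
\end{corollary}

\begin{proof}
We have $\f^{-1}(0)=\{0\}$. The image of $\f$ consists of nonnegative forms, so it is not a neighborhood of $0$.
\end{proof}

In odd degree positivity is available only locally. The next definition records what is needed.

\begin{definition}\label{def:pin}
A finite set $Z\subset\R^n$ is \emph{pinned} in degree $d$ if
\begin{itemize}
\item[(i)] every function $Z\to\R$ is the restriction of a polynomial of degree at most $d$;
\item[(ii)] there are real polynomials $F\neq0$ and $G$ of degree at most $d$, vanishing on $Z$, such that every $q\notin Z$ close enough to $Z$ satisfies
$$F(q)>0\qquad\text{or}\qquad F(q)=0<G(q).$$
\end{itemize}
\end{definition}

The reader may think of $G=0$, in which case $F$ has strict local minima at the points of $Z$. For Theorem \ref{th:1} a nonzero $G$ is needed only when $(n,d)=(3,5)$ or $(3,7)$.

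\begin{proposition}\label{pro:crit}
If $\R^n$ contains a set of at least $N/(n+1)$ points that is pinned in degree $d$, then uniqueness does not hold for $(n,d)$.
\end{proposition}

\begin{proof}
For $q\in\R^n$ let $l_q$ be the linear form with coefficient vector $(1,q)$. A real polynomial $P$ of degree at most $d$ determines a linear functional $\lambda_P$ on $R_d$ with $\lambda_P(l_q^d)=P(q)$. This is because the coefficients of $l_q^d$ are, up to nonzero constants, the monomials of degree at most $d$ in $q$.

Suppose that uniqueness holds. By (\ref{eq:s}) we can choose distinct points $p_1,\ldots,p_s$ in the pinned set. By (i) the forms $l_{p_i}^d$ are linearly independent. Put $\ell=(l_{p_1},\ldots,l_{p_s})$. A real tuple near $\ell$ can be written as $\ell'=(c_1l_{q_1},\ldots,c_sl_{q_s})$, with $c_i>0$ and $q_i$ near $p_i$. Then
$$\lambda_F(\f(\ell'))=\sum c_i^dF(q_i)\geq0,\qquad \lambda_G(\f(\ell'))=\sum c_i^dG(q_i),$$
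and both sums vanish for $\ell'=\ell$.

Assume that $\f(\ell')=\f(\ell)$. By (ii), the first sum forces $F(q_i)=0$ for all $i$, and the second then forces $q_i=p_i$. Linear independence gives $c_i=1$. Thus $\ell$ is isolated in its fiber. But a neighborhood of $\ell$ is mapped into the half space $\lambda_F\geq0$, which has $\f(\ell)$ on its boundary. This contradicts Theorem \ref{th:open}.
\end{proof}

\section{Pinned sets in odd degree}\label{sec:pin}

In this section $d=2k+1$ with $k\geq2$. In most cases a grid is large enough.

\begin{lemma}\label{le:grid}
Let $n\geq3$, $k\geq3$ and $(n,k)\neq(3,3)$. Then $\R^n$ contains a set of at least $N/(n+1)$ points that is pinned in degree $d$.
\end{lemma}

\begin{proof}
Write $|a|=a_1+\ldots+a_n$ and take
$$Z=\{a\in\{0,\ldots,k-1\}^n : |a|\leq d\},\qquad F=\sum_{i=1}^n\prod_{j=0}^{k-1}(u_i-j)^2,\qquad G=0.$$
Condition (ii) is clear. For $a\in Z$ the polynomial $\prod_i\binom{u_i}{a_i}$ has degree $|a|\leq d$, equals $1$ at $a$, and vanishes at every other $b\in Z$ with $|b|\leq|a|$. This triangularity gives (i).

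To count $Z$, consider the $N$ vectors $(a_0,\ldots,a_n)$ of nonnegative integers with sum $d$, and call an entry \emph{large} if it is at least $k$. For each index $j$, exactly $|Z|$ vectors have no large entry outside position $j$. Sum over $j$. A vector with no large entry is counted $n+1$ times; let $A$ be the number of these. A vector with one large entry is counted once. The remaining vectors are not counted. In terms of the standard basis they are the vectors $ke_h+ke_i+e_j$ with $h<i$ and $j$ arbitrary, so there are $\binom{n+1}{2}(n+1)$ of them. Hence
\begin{equation}\label{eq:count}
(n+1)|Z|=N+n\Bigl(A-\frac{(n+1)^2}{2}\Bigr).
\end{equation}
The vector $(k-1,k-1,2,1,0,\ldots,0)$ has no large entry. Its permutations give $A\geq4\binom{n+1}{4}\geq n(n+1)$ if $n\geq4$, and $A\geq12$ if $n=3$ and $k\geq4$. In both cases $A\geq(n+1)^2/2$.
\end{proof}

In low dimension one does better with the isolated real points of a rational curve.

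\begin{lemma}\label{le:curve}
There are sets pinned in degree $d$ with $k(3k-1)/2$ points in $\R^2$, and with $k(3k+1)$ points in $\R^3$.
\end{lemma}

\begin{proof}
Let $m=1$ for $\R^2$ and $m=2$ for $\R^3$. In both cases we start in the $(u,v)$-plane, with the curve
$$\gamma(t)=\bigl(t^d,(1-t)^{md}\bigr).$$
Give the monomial $u^iv^j$ weight $i+mj$.

\emph{The points.} For $\im t>0$, the point $\gamma(t)$ is real exactly when the triangle with vertices $0,1,t$ has angles $\pi a/d$ at $0$ and $\pi b/(md)$ at $1$, with $a$ and $b$ integers. So there is one such value $t_{ab}$ for each element of
$$T=\{(a,b): a,b\geq1,\ ma+b<md\},\qquad |T|=\frac{(d-1)(md-2)}2 .$$
Put $p_{ab}=\gamma(t_{ab})\in\R^2$.

\emph{Interpolation.} Let $P$ be a real combination of the $|T|$ monomials $u^{b-1}v^{a-1}$, $(a,b)\in T$, and suppose that $P$ vanishes at all the $p_{ab}$. These monomials have weight at most $md-m-2$, so $P(\gamma(t))$ has degree at most $d(md-m-2)=2|T|-2$. It has the $2|T|$ distinct roots $t_{ab}$, $\overline{t_{ab}}$, and therefore vanishes identically. For small $u\neq0$ the $d$ numbers $(1-t)^{md}$ with $t^d=u$ are distinct, and they are roots of $P(u,\cdot)$, which has degree less than $d$. Hence $P=0$. It follows that the $p_{ab}$ are distinct, and that every function on them is a combination of these monomials.

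\emph{Positivity.} The product
$$H(u,v)=\prod_{t^d=u}\bigl((1-t)^{md}-v\bigr)$$
is a real polynomial in $u$ and $v$. It has weight at most $md$, as one sees by giving $t$ weight $1/d$. For real $u\neq0$ and $v$, pairing conjugate roots gives
$$H(u,v)=\bigl((1-\sqrt[d]{u})^{md}-v\bigr)\prod_{t^d=u,\ \im t>0}\bigl|(1-t)^{md}-v\bigr|^2,$$
where $\sqrt[d]{u}$ is the real root. The last product is nonnegative and vanishes exactly at the $p_{ab}$. At $p_{ab}$ the first factor equals
$$\bigl(1-(-1)^a|t|\bigr)^{md}-(-1)^b|1-t|^{md},\qquad t=t_{ab}.$$
By the strict triangle inequalities $\bigl|1-|t|\bigr|<|1-t|<1+|t|$, this is positive if $a$ or $b$ is odd. Let $Z$ be the set of the $p_{ab}$ with $a$ or $b$ odd. Then $H$ vanishes on $Z$ and is positive at all other points near $Z$.

\emph{Conclusion.} If $m=1$, then $Z$ is pinned with $F=H$ and $G=0$. The discarded pairs are the $(2a',2b')$ with $a'+b'\leq k$, so
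$$|Z|=k(2k-1)-\binom k2=\frac{k(3k-1)}2.$$
If $m=2$, embed the plane in $\R^3$ as the surface $w=u^2$. A polynomial of weight at most $2d$ is the restriction of a polynomial in $u,v,w$ of degree at most $d$. Hence the image of $Z$ is pinned, with $F=(w-u^2)^2$ and with $G$ such an extension of $H$. The discarded pairs are the $(2a',2b')$ with $2a'+b'\leq2k$, so $|Z|=4k^2-k(k-1)=k(3k+1)$.
\end{proof}

\section{Proof of Theorem \ref{th:1}}\label{sec:proof}

The positive part of the theorem is due to Hilbert. For completeness we include a proof, by the classical method of apolarity.

\begin{lemma}[\cite{Hi}]\label{le:quintic}
Uniqueness holds for $(n,d)=(2,5)$.
\end{lemma}

\begin{proof}
A cubic $C$ on the plane $\P(S_1)$ acts on $S_5$ as a differential operator, with $C(\partial)\,l^5=60\,C(l)\,l^2$. Let $\Omega\subset S_1^7$ be the set of tuples $\ell$ such that
\begin{itemize}
\item the $l_i$ define seven distinct points, no three on a line and no six on a conic;
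\item the map $C\mapsto C(\partial)\Phi(\ell)$ is onto $S_2$, that is, its kernel has dimension $4$.
\end{itemize}
Both conditions are Zariski open. The second holds when $l_7=0$ and the other six points do not lie on a conic. So $\Omega$ is open and dense.

Let $\ell,\ell'\in\Omega$ have the same sum, and let $Z,Z'$ be their sets of points. The cubics through $Z$ and the cubics through $Z'$ form two subspaces, of dimension at least $3$, of the same $4$-dimensional kernel. Hence some pencil of cubics passes through $Z\cup Z'$. It has no fixed component: if its fixed part were a line or a conic, its base locus would contain at most $2+4$ or $5+1$ points of $Z$. So $Z\cup Z'$ lies in a complete intersection of two cubics. This scheme has length $9$ and imposes $21-2\cdot6=9$ conditions on quintics. The fifth powers of the points of $Z\cup Z'$ are therefore linearly independent, and $\ell$ is equivalent to $\ell'$.

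Thus $\Phi$ has finite fibers on $\Omega$, and it is dominant since $\dim\Omega=21=\dim S_5$. The complement of $\Omega$ has dimension at most $20$, so all decompositions of a general quintic lie in $\Omega$ and are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
By Lemma \ref{le:quintic} it remains to exclude uniqueness for $d>n>1$ and $(n,d)\neq(2,5)$. By Corollary \ref{co:even} we may assume that $d=2k+1$. For $(n,d)=(2,3)$ and $(4,5)$ the number $N/(n+1)$ is $10/3$ and $126/5$, against (\ref{eq:s}). In every other case Proposition \ref{pro:crit} applies.
\begin{itemize}
\item If $n=2$ and $k\geq3$, use Lemma \ref{le:curve} and
$$\frac{k(3k-1)}2-\frac N3=\frac{(5k+2)(k-3)}6\geq0 .$$
\item If $n=3$ and $d=5$ or $7$, Lemma \ref{le:curve} gives $14$ or $30$ points, which is $N/4$.
\item Otherwise $n\geq3$, $k\geq3$ and $(n,k)\neq(3,3)$, and we use Lemma \ref{le:grid}.\qedhere
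\end{itemize}
\end{proof}

The hypothesis $d>n$ was used only to limit the number of variables for cubics and quintics. For quintics it is easily removed, and we recover the theorem of \cite{GM} in all degrees above three.

\begin{corollary}
Let $n\geq2$ and $d\geq4$. Then uniqueness holds if and only if $(n,d)=(2,5)$.
\end{corollary}

\begin{proof}
Only $d=5$ and $n\geq5$ is left, and we apply Proposition \ref{pro:crit} again. The grid in the proof of Lemma \ref{le:grid} is pinned, and satisfies (\ref{eq:count}), also for $k=2$. Now $A=\binom{n+1}5$, which is at least $(n+1)^2/2$ for $n\geq7$.

For $n=5,6$ take the $14$ points $Z\subset\R^3$ of Lemma \ref{le:curve}, with their polynomials $F$ and $G$. Functions on $Z$ are interpolated in weight at most $6$, hence in degree at most $3$. Let $Z'\subset\{0,1\}^{n-3}$ consist of the points with at most two nonzero coordinates. Functions on $Z'$ are interpolated in degree at most $2$. So $Z\times Z'$ is pinned in degree $5$, by $F+\sum_{i=4}^nu_i^2(u_i-1)^2$ and $G$. It has $56$ and $98$ points respectively, while $N/(n+1)$ is $42$ and $66$.
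\end{proof}

\begin{remark}
We make no claim about cubics in four or more variables. They lie outside the range of Theorem \ref{th:1} and are treated in \cite{GM}.
\end{remark}

\end{document}
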